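\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\defn[1]{\textsl{#1}}
\newcommand\cx{{\mathbb C}}
\newcommand\G{\mathcal{G}_{m,n}}
\newcommand\one{\mathbf{1}}
\newcommand\ip[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A counting proof of the bounds for complex Grassmannian codes and designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Roy's absolute and relative bounds for codes and
designs in the space $\G$ of $m$-dimensional subspaces of $\cx^n$, and of his
characterization of tight designs. Existing treatments rest on the
classification of the spherical representations of a symmetric space and on the
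James--Constantine formula for zonal polynomials. We replace both by a count.
The polynomial functions of degree at most $k$ on $\G$ have no more irreducible
summands than there are independent symmetric polynomials of degree at most $k$
in $m$ variables, and the corner minors of a projection matrix supply that many.
That a tight code is a design then follows from one sum of squares.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of the Delsarte bounds for
sets of complex subspaces, which are due to Roy \cite{roy}.

Bounds of this kind began with Delsarte's work on association schemes
\cite{del}. They were carried to lines and spheres by Delsarte, Goethals and
Seidel \cite{dgs1,dgs2}, and to real Grassmannians by Bachoc, Bannai, Coulangeon
and Nebe \cite{bcn,bbc}. Much of the method works for any suitable sequence of
function spaces, as shown by Godsil \cite{god} and by de la Harpe and Pache
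\cite{hp}. For a Grassmannian, the work lies in identifying those spaces and
their reproducing kernels. Roy does so by presenting $\G$ as a symmetric space
and then quoting the theory of spherical pairs, the Cartan--Helgason
classification of spherical representations \cite{gw,hel}, and the formula of
James and Constantine \cite{jc} for the zonal polynomials. The later accounts
known to us \cite{ko,bnoz} also quote these results.

We use none of them. The representation theory we need is Schur's lemma and the
fact that a highest weight vector generates an irreducible representation. The
bounds are Roy's, and the few lines that deduce them from the function spaces
are classical. What we contribute is the short route to those spaces (Lemma
\ref{lem:orbit} and Theorem \ref{thm:decomp}) and the sum of squares
\eqref{eqn:sos}. The ingredients of that route are old. The normal form for two
subspaces goes back to Jordan \cite{jor}. Products of minors are standard
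highest weight vectors \cite{gw}, and determinants were used in this way on
Grassmannians by Strichartz \cite{str} and Grinberg \cite{gri}. Comparing the
number of summands with the number of invariants is a familiar way to treat the
sphere and the Johnson scheme.

Throughout, $1 \leq m \leq n/2$, and $P_a$ is the orthogonal projection onto
$a \in \G$. As in \cite{roy}, the \defn{principal angles}
$y(a,b) = (y_1,\ldots,y_m)$ are the $m$ largest eigenvalues of $P_aP_b$; the
other eigenvalues are zero. Thus $y(a,b) = y(b,a)$ and
$y(a,a) = \one := (1,\ldots,1)$. Let $\Lambda_k$ be the space of symmetric
polynomials of degree at most $k$ in $y_1,\ldots,y_m$, and for $f \in \Lambda_k$
write
\[
f(a,b) = f_a(b) := f(y(a,b)).
\]
The letter $S$ denotes a finite nonempty subset of $\G$, and $N := |S|$. For a
real symmetric polynomial $f$, we call $S$ an \defn{$f$-code} if
$f(\one) \neq 0$ and $f(a,b) = 0$ for all distinct $a,b \in S$. If the inner
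product $\tr(P_aP_b)$ takes the $k$ values $\alpha_1,\ldots,\alpha_k$ on distinct
pairs, then $S$ is a \defn{$k$-distance set}. Such a set is an $f$-code for
$f = \prod_j (y_1 + \cdots + y_m - \alpha_j)$, since each $\alpha_j < m$.

Sections \ref{sec:orbitals} and \ref{sec:reps} contain the two halves of the
count. Sections \ref{sec:bounds} and \ref{sec:designs} prove the main result of
\cite{roy}, which consists of the five statements listed in Table
\ref{tab:main}. Section \ref{sec:schemes} recovers the accompanying association
schemes. All references to \cite{roy} are to the 2008 arXiv version.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||l|l|}
\hline
Statement & In \cite{roy} & Here \\
\hline
Absolute bound for codes & Theorem 6.1, Corollary 6.3 & Theorem \ref{thm:abscode} \\
Relative bound for codes & Theorem 6.4 & Theorem \ref{thm:relcode} \\
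Absolute bound for designs & Lemma 9.2 & Theorem \ref{thm:absdes} \\
Relative bound for designs & Theorem 9.3 & Theorem \ref{thm:reldes} \\
Tight codes and designs & Theorem 9.6 & Theorem \ref{thm:tight} \\
\hline
\end{tabular}
\caption{The five parts of the main result.}
\label{tab:main}
\end{table}

\section{Orbitals and zonal polynomials}
\label{sec:orbitals}

Here we bound the number of pieces into which the polynomial functions on $\G$
can be split.

Let $\Hom_k$ be the space of functions $a \mapsto p(P_a)$, where $p$ is a complex
polynomial of degree at most $k$ in the $n^2$ matrix entries. Since
$\tr P_a = m$, we may take $p$ homogeneous of degree $k$, so
$\dim \Hom_k \leq \binom{n^2+k-1}{k}$. The space $\Hom_k$ is closed under complex
conjugation and under the action $(Up)(a) := p(U^{-1}a)$ of $U(n)$. This action
preserves the inner product $\ip{p}{q} := \int \overline{p(a)}q(a)\,da$, where
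$da$ is the invariant probability measure on $\G$.

\begin{lemma}
\label{lem:orbit}
A function $F$ on $\G \times \G$ has the form $F(a,b) = f(y(a,b))$ with
$f \in \Lambda_k$ if and only if $F(Ua,Ub) = F(a,b)$ for all $U \in U(n)$ and
each $F(a,\cdot)$ lies in $\Hom_k$. The polynomial $f$ is unique.
\end{lemma}

\begin{proof}
The conditions are necessary, because $\Lambda_k$ is spanned by the products of
power sums of total degree at most $k$, and $\sum_i y_i^j = \tr((P_aP_b)^j)$.

For the converse, put $i' := n+1-i$. Let $b_\theta$ be the span of the vectors
$\cos\theta_i\, e_i + \sin\theta_i\, e_{i'}$ for $1 \leq i \leq m$, and let
$o := b_0$. The projection onto $b_\theta$ has the block
\begin{equation}
\label{eqn:block}
\begin{pmatrix} y_i & s_i \\ s_i & 1-y_i \end{pmatrix},
\qquad y_i = \cos^2\theta_i, \quad s_i = \cos\theta_i\sin\theta_i,
\end{equation}
in rows and columns $i,i'$, and zeros outside these $m$ blocks. So the $y_i$ are
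the principal angles of $(o,b_\theta)$, and $F(o,b_\theta)$ is a polynomial of
degree at most $k$ in the $y_i$ and $s_i$. Permutations and sign changes of the
$\theta_i$ are induced by unitary matrices fixing $o$. Averaging over them, we
may take this polynomial to be symmetric in the pairs $(y_i,s_i)$ and even in
each $s_i$. The substitution $s_i^2 = y_i(1-y_i)$ then turns it into some
$f \in \Lambda_k$, which is unique because $y$ ranges over $[0,1]^m$.

Now suppose $b \cap o^\perp = 0$, so that $b$ is the graph of a linear map
$X: o \to o^\perp$. The singular value decomposition gives orthonormal
$u_1,\ldots,u_m \in o$ and orthonormal $v_1,\ldots,v_m \in o^\perp$ with
$Xu_i = \tan\theta_i\, v_i$ for some $\theta$. A unitary matrix sending $u_i$ to
$e_i$ and $v_i$ to $e_{i'}$ takes $(o,b)$ to $(o,b_\theta)$, so
$F(o,b) = f(o,b)$. Such $b$ are dense, so the equality holds for all $b$ by
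continuity. It extends to all pairs because $U(n)$ is transitive on $\G$.
\end{proof}

Let $W$ be a $U(n)$-invariant subspace of $\Hom_k$ with orthonormal basis
$\{w_j\}$. Its \defn{zonal polynomial} is
\[
Z_W(a,b) := \sum_j \overline{w_j(a)}\,w_j(b).
\]
This sum does not depend on the orthonormal basis, so it is $U(n)$-invariant, and
Lemma \ref{lem:orbit} lets us regard $Z_W$ as an element of $\Lambda_k$. It is
real, since $Z_W(a,b) = Z_W(b,a) = \overline{Z_W(a,b)}$. The function
$Z_{W,a} = Z_W(a,\cdot)$ lies in $W$, and
\begin{equation}
\label{eqn:repro}
\ip{Z_{W,a}}{p} = p(a) \quad (p \in W), \qquad
Z_W(\one) = \int Z_W(a,a)\,da = \dim W.
\end{equation}

\begin{corollary}
\label{cor:count}
Nonzero, mutually orthogonal, invariant subspaces of $\Hom_k$ have linearly
independent zonal polynomials. Hence a family of such subspaces has at most
$\dim \Lambda_k$ members.
\end{corollary}

\begin{proof}
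The functions $Z_{W,o}$ are mutually orthogonal, and nonzero by
\eqref{eqn:repro}.
\end{proof}

\section{Representations}
\label{sec:reps}

We next exhibit a family that attains the bound in Corollary \ref{cor:count}.

The letters $\mu$ and $\nu$ will denote partitions with at most $m$ parts, and
$|\mu| := \sum_i \mu_i$. The monomial symmetric polynomials show that
$\dim \Lambda_k$ is the number of $\mu$ with $|\mu| \leq k$.

We use one textbook fact (see \cite[Proposition 14.13 and \S15.5]{fh} or
\cite{gw}). Suppose a nonzero vector $v$ in a finite-dimensional rational
representation of $GL_n(\cx)$ satisfies
$gv = g_{11}^{\lambda_1}\cdots g_{nn}^{\lambda_n}v$ for all invertible upper
triangular $g$; that is, $v$ is a \defn{highest weight vector} of weight
$\lambda$. Then its $U(n)$-translates span an irreducible representation
$V_\lambda$ of $U(n)$, and different weights give inequivalent representations.

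\begin{theorem}
\label{thm:decomp}
There are mutually orthogonal spaces of functions
\[
H_\mu \cong V_{(\mu_1,\ldots,\mu_m,0,\ldots,0,-\mu_m,\ldots,-\mu_1)}
\]
such that $\Hom_k = \bigoplus_{|\mu| \leq k} H_\mu$ for every $k$. The zonal
polynomials $Z_\mu := Z_{H_\mu}$ with $|\mu| \leq k$ form a basis of $\Lambda_k$.
\end{theorem}

\begin{proof}
Let $GL_n(\cx)$ act on polynomials in an $n \times n$ matrix $X$ by
$(gp)(X) := p(g^{-1}Xg)$. For $j \leq m$, let $D_j(X)$ be the determinant of the
lower left $j \times j$ corner of $X$. When $g$ is upper triangular, passing from
$X$ to $g^{-1}Xg$ multiplies this corner on the left by the lower right corner of
$g^{-1}$, and on the right by the upper left corner of $g$. Hence
$gD_j = \prod_{i \leq j} (g_{ii}/g_{i'i'})\, D_j$. With $\mu_{m+1} := 0$, it
follows that
\[
D_\mu := \prod_{j=1}^m D_j^{\,\mu_j - \mu_{j+1}}
\]
is a highest weight vector with the stated weight, and its degree is $|\mu|$.

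By \eqref{eqn:block}, $D_j(P_{b_\theta}) = \pm s_1 \cdots s_j$, so $D_\mu$ does
not vanish identically on $\G$. Restriction to $\G$ commutes with $U(n)$, so it
is injective on the irreducible representation generated by $D_\mu$. Let
$H_\mu \subseteq \Hom_{|\mu|}$ be the image. These spaces are irreducible and
inequivalent, and so they are orthogonal by Schur's lemma.

We have now found $\dim \Lambda_k$ orthogonal invariant subspaces of $\Hom_k$.
The orthogonal complement of their sum in $\Hom_k$ is also invariant, so by
Corollary \ref{cor:count} it is zero. By the same corollary the $Z_\mu$ are
linearly independent, and therefore form a basis of $\Lambda_k$.
\end{proof}

By the Stone--Weierstrass theorem, $\bigcup_k \Hom_k$ is dense in $L^2(\G)$. So
each $H_\mu$ is the only subrepresentation of its type in $L^2(\G)$. It follows
that our $H_\mu$ and $Z_\mu$ are those of \cite{roy}, and that the space called
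$H_k(m,n)$ there is $\Hom_k$. Note that $H_0$ consists of the constants and
$Z_0 = 1$. We put
\[
d_k := \dim \Hom_k = \sum_{|\mu| \leq k} \dim H_\mu, \qquad
K_k := Z_{\Hom_k} = \sum_{|\mu| \leq k} Z_\mu.
\]
The polynomial $K_k$ has degree exactly $k$, since it is not a combination of the
$Z_\mu$ with $|\mu| < k$. Numerical values of $d_k$, which the proofs do not
need, come from Weyl's formula
$\dim V_\lambda = \prod_{i<j} (\lambda_i - \lambda_j + j - i)/(j-i)$. For
instance $d_1 = n^2$, and $d_2 = \binom{n^2}{2}$ when $m > 1$.

\section{Bounds}
\label{sec:bounds}

The upper bounds now follow by the usual arguments. The first is Koornwinder's
proof \cite{koo} of the absolute bound for lines.

\begin{theorem}
\label{thm:abscode}
If $S$ is an $f$-code with $\deg f \leq k$, and in particular if $S$ is a
$k$-distance set, then
\[
|S| \leq d_k \leq \binom{n^2+k-1}{k}.
\]
\end{theorem}

\begin{proof}
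The functions $f_a$ with $a \in S$ lie in $\Hom_k$ by Lemma \ref{lem:orbit}. They
are linearly independent, as $a$ is the only point of $S$ where $f_a$ is nonzero.
\end{proof}

By Theorem \ref{thm:decomp}, every real symmetric polynomial has a unique
expansion $f = \sum_\mu c_\mu Z_\mu$, with real coefficients. Since
$Z_\mu(a,b) = \ip{Z_{\mu,a}}{Z_{\mu,b}}$, summing $f$ over $S \times S$ gives
Delsarte's identity
\begin{equation}
\label{eqn:delsarte}
N f(\one) + \sum_{a \neq b} f(a,b)
 = c_0N^2 + \sum_{\mu \neq 0} c_\mu \Big\|\sum_{a \in S} Z_{\mu,a}\Big\|^2.
\end{equation}

\begin{theorem}
\label{thm:relcode}
Suppose $f = \sum_\mu c_\mu Z_\mu$ has $c_0 > 0$ and all $c_\mu \geq 0$. If
$f(a,b) \leq 0$ for all distinct $a,b \in S$, then $|S| \leq f(\one)/c_0$.
\end{theorem}

\begin{proof}
The left side of \eqref{eqn:delsarte} is at most $Nf(\one)$, and the right side
is at least $c_0N^2$.
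\end{proof}

The bound is attained exactly when $S$ is an $f$-code and
$c_\mu \sum_{a \in S} Z_{\mu,a} = 0$ for all $\mu \neq 0$.

Roy's explicit bounds for one and two inner products
\cite[Corollaries 6.5 and 6.6]{roy} use formulas for the first few $Z_\mu$. These
too can be avoided, by a direct appeal to Bessel's inequality. Nothing later
depends on the following computation. For $n > 2$, put
\begin{align*}
u &:= \frac{(m+1)^2}{2(n+1)} + \frac{(m-1)^2}{2(n-1)} = \frac{m^2n-2m+n}{n^2-1}, \\
v &:= \frac{(m+1)^2}{n+2} + \frac{(m-1)^2}{n-2} = \frac{2(m^2n-4m+n)}{n^2-4}.
\end{align*}

\begin{theorem}
If all distinct pairs in $S$ have inner product $\alpha < m^2/n$, then
$|S| \leq n(m-\alpha)/(m^2-n\alpha)$. If $n > 2$ and all distinct pairs have
inner product $\alpha$ or $\beta$, where $\alpha + \beta \leq v$, then
\[
|S| \leq \frac{n(m-\alpha)(m-\beta)}{m^2(u-\alpha-\beta) + n\alpha\beta}
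\]
whenever the denominator is positive.
\end{theorem}

\begin{proof}
We use the trace inner product on matrices. Put $\tau_{ab} := \tr(P_aP_b)$ and
$Q := \sum_{a \in S} (P_a - \frac mn I)$. Then $\tr Q = 0$ and
$\sum_{a,b} \tau_{ab} = N^2m^2/n + \|Q\|^2$. In the first case,
$N(m-\alpha) = \sum_{a,b} (\tau_{ab} - \alpha) \geq N^2(m^2/n - \alpha)$, as
required.

For the second case, let $T$ exchange the factors of $\cx^n \otimes \cx^n$. For
either choice of sign, define the Hermitian matrices
\[
\Pi := \tfrac12(I \pm T), \qquad B := (Q \otimes I + I \otimes Q)\Pi, \qquad
M := \sum_{a \in S} (P_a \otimes P_a)\Pi.
\]
From $\tr((X \otimes Y)\Pi) = \frac12(\tr X \tr Y \pm \tr XY)$ we get
$\ip{\Pi}{B} = 0$ and
\begin{align*}
\|\Pi\|^2 &= \tfrac12 n(n \pm 1), & \ip{\Pi}{M} &= \tfrac12 Nm(m \pm 1), \\
\|B\|^2 &= (n \pm 2)\|Q\|^2, & \ip{B}{M} &= (m \pm 1)\|Q\|^2.
\end{align*}
Apply Bessel's inequality to $M$ and the pair $\Pi,B$, omitting $B$ if $Q = 0$.
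Adding the results for the two signs gives
$\sum_{a,b} \tau_{ab}^2 \geq N^2m^2u/n + v\|Q\|^2$. Therefore
\begin{align*}
N(m-\alpha)(m-\beta) &= \sum_{a,b} (\tau_{ab}-\alpha)(\tau_{ab}-\beta) \\
&\geq N^2\Big(\frac{m^2}{n}(u-\alpha-\beta) + \alpha\beta\Big)
 + (v-\alpha-\beta)\|Q\|^2,
\end{align*}
and the last term is nonnegative.
\end{proof}

\section{Designs}
\label{sec:designs}

We turn to the lower bounds, and to the sets for which the two absolute bounds
meet.

Give $\cx^S$ the inner product
$\ip{p}{q}_S := \frac1N \sum_{a \in S} \overline{p(a)}q(a)$. The set $S$ is a
\defn{$t$-design} if $\ip{1}{p}_S = \ip{1}{p}$ for all $p$ in
$\bigoplus_{|\mu| \leq t} H_\mu = \Hom_t$. The products $\overline{p}q$ with
$p,q \in \Hom_k$ span $\Hom_{2k}$. So, as in \cite[Proposition 1.7]{hp}, $S$ is a
$2k$-design if and only if
\begin{equation}
\label{eqn:isom}
\ip{p}{q}_S = \ip{p}{q} \qquad \text{for all } p,q \in \Hom_k.
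\end{equation}

\begin{theorem}
\label{thm:absdes}
Every $t$-design $S$ has $|S| \geq d_{\lfloor t/2 \rfloor}$.
\end{theorem}

\begin{proof}
By \eqref{eqn:isom}, restriction from $\Hom_{\lfloor t/2 \rfloor}$ to $\cx^S$ is
injective.
\end{proof}

\begin{theorem}
\label{thm:reldes}
Suppose the real polynomial $f = \sum_\mu c_\mu Z_\mu$ has $c_0 > 0$, and
$c_\mu \leq 0$ for $|\mu| > t$. If $S$ is a $t$-design and $f(a,b) \geq 0$ for
all distinct $a,b \in S$, then $|S| \geq f(\one)/c_0$.
\end{theorem}

\begin{proof}
For $0 < |\mu| \leq t$ and any $x \in \G$, we have
$\sum_{a \in S} Z_{\mu,a}(x) = N\ip{1}{Z_{\mu,x}}_S = N\ip{1}{Z_{\mu,x}} = 0$.
So the right side of \eqref{eqn:delsarte} is at most $c_0N^2$, while the left
side is at least $Nf(\one)$.
\end{proof}

\begin{theorem}
\label{thm:tight}
If two of the conditions below hold, then all three hold, and $f$ is a multiple
of $K_t$:
\begin{itemize}
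\item[(i)] $S$ is an $f$-code for some $f$ of degree $t$;
\item[(ii)] $S$ is a $2t$-design;
\item[(iii)] $|S| = d_t$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (i) and (ii) give (iii) by Theorems \ref{thm:abscode} and
\ref{thm:absdes}.

Assume (ii) and (iii), and let $\{w_j\}$ be an orthonormal basis of $\Hom_t$. The
matrix $(w_j(a)/\sqrt N)_{a \in S,\,j}$ is square, and its columns are
orthonormal by \eqref{eqn:isom}. Hence so are its rows. This says that
$K_t(a,b) = N\delta_{ab}$ on $S$, so $S$ is a $K_t$-code.

Assume (i) and (iii), and scale $f$ so that $f(\one) = 1$. The $N$ independent
functions $f_a$ form a basis of $\Hom_t$, and evaluation on $S$ shows that
$p = \sum_{a \in S} p(a)f_a$ for every $p \in \Hom_t$. For any $x \in \G$, take
$p = f_x$ and evaluate at $x$ to get $1 = \sum_{a \in S} f_a(x)^2$. Integrating
over $x$ gives $\sum_{a \in S} \|f_a\|^2 = 1$. By \eqref{eqn:repro}, we also have
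$\|K_{t,a}\|^2 = d_t = N$ and $\ip{K_{t,a}}{f_a} = 1$. Therefore
\begin{equation}
\label{eqn:sos}
\sum_{a \in S} \|K_{t,a} - Nf_a\|^2 = N^2 - 2N^2 + N^2 = 0,
\end{equation}
and so $f = K_t/N$. Now $\ip{f_a}{f_b} = f_b(a)/N = \ip{f_a}{f_b}_S$ for
$a,b \in S$. Thus \eqref{eqn:isom} holds on a basis of $\Hom_t$, and $S$ is a
$2t$-design.
\end{proof}

In \cite{roy}, the proportionality of $K_{t,a}$ and $f_a$ is inferred from the
fact that they form dual bases. Duality alone does not force this, and
\eqref{eqn:sos} supplies the missing step.

We should also say how we read the term $f$-code. It is introduced in
\cite[Section 6]{roy} for polynomials in $\tr(P_aP_b)$, but in the section
containing the theorem above it is applied to symmetric polynomials such as
$K_t$. We have used this wider meaning throughout, which strengthens every
statement that has an $f$-code as its hypothesis. When (i) is the conclusion, the
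polynomial is forced to be $K_t$ up to a scalar. This is a polynomial in the
trace if $m = 1$ or $t = 1$. We do not claim that a tight $2t$-design is a
$t$-distance set in general.

\section{Association schemes}
\label{sec:schemes}

For completeness we derive the schemes of
\cite[Corollaries 10.2 and 10.4, Theorem 10.5]{roy}, by the dimension argument
used there and in \cite{dgs2}.

A partition of $S \times S$ into symmetric relations, one of them the diagonal,
is an \defn{association scheme} if the span of its $\{0,1\}$-matrices is closed
under multiplication. It suffices for that span to have a basis of orthogonal
idempotents.

\begin{theorem}
Let $S$ be a $2t$-design.
\begin{itemize}
\item[(a)] If $y(a,b)$ takes exactly $\dim \Lambda_t$ values on $S \times S$,
then its level sets form an association scheme.
\item[(b)] If $S$ is an $s$-distance set with $s \leq t+1$, and $K_0,\ldots,K_t$
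are polynomials in $y_1 + \cdots + y_m$, then the level sets of $\tr(P_aP_b)$
form an association scheme.
\end{itemize}
\end{theorem}

\begin{proof}
Let $E_\mu := (Z_\mu(a,b)/N)_{a,b \in S}$. For $|\mu|,|\nu| \leq t$, equations
\eqref{eqn:isom} and \eqref{eqn:repro} give
\[
(E_\mu E_\nu)_{ab} = \tfrac1N \ip{Z_{\mu,a}}{Z_{\nu,b}}_S
 = \tfrac1N \ip{Z_{\mu,a}}{Z_{\nu,b}} = \delta_{\mu\nu}(E_\mu)_{ab}.
\]
These are $\dim \Lambda_t$ nonzero orthogonal idempotents, each constant on the
level sets of $y$, which proves (a).

In (b) the span has dimension $s+1$. It contains the $t+1$ nonzero orthogonal
idempotents $E'_i := \sum_{|\mu| = i} E_\mu$ for $0 \leq i \leq t$, which settles
the case $s \leq t$. If $s = t+1$, then $K_t$, having degree $t$, cannot vanish
at all $s$ inner products. So $I - \sum_i E'_i$ is nonzero, and this idempotent
completes the basis.
\end{proof}

\begin{thebibliography}{99}

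\bibitem{bbc}
{\sc C.~Bachoc, E.~Bannai, and R.~Coulangeon}, {\em Codes and designs in
Grassmannian spaces}, Discrete Math., 277 (2004), 15--28.

\bibitem{bcn}
{\sc C.~Bachoc, R.~Coulangeon, and G.~Nebe}, {\em Designs in Grassmannian spaces
and lattices}, J. Algebraic Combin., 16 (2002), 5--19.

\bibitem{bnoz}
{\sc E.~Bannai, Y.~Nakata, T.~Okuda, and D.~Zhao}, {\em Explicit construction of
exact unitary designs}, arXiv:2009.11170.

\bibitem{del}
{\sc P.~Delsarte}, {\em An algebraic approach to the association schemes of
coding theory}, Philips Res. Rep. Suppl., 10 (1973).

\bibitem{dgs1}
{\sc P.~Delsarte, J.~M. Goethals, and J.~J. Seidel}, {\em Bounds for systems of
lines, and Jacobi polynomials}, Philips Res. Rep., 30 (1975), 91--105.

\bibitem{dgs2}
{\sc P.~Delsarte, J.~M. Goethals, and J.~J. Seidel}, {\em Spherical codes and
designs}, Geom. Dedicata, 6 (1977), 363--388.

\bibitem{fh}
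{\sc W.~Fulton and J.~Harris}, {\em Representation Theory}, Springer-Verlag, New
York, 1991.

\bibitem{god}
{\sc C.~D. Godsil}, {\em Algebraic Combinatorics}, Chapman \& Hall, New York,
1993.

\bibitem{gw}
{\sc R.~Goodman and N.~R. Wallach}, {\em Representations and Invariants of the
Classical Groups}, Cambridge University Press, Cambridge, 1998.

\bibitem{gri}
{\sc E.~L. Grinberg}, {\em Radon transforms on higher rank Grassmannians}, J.
Differential Geom., 24 (1986), 53--68.

\bibitem{hp}
{\sc P.~de~la Harpe and C.~Pache}, {\em Cubature formulas, geometrical designs,
reproducing kernels, and Markov operators}, in Infinite Groups: Geometric,
Combinatorial and Dynamical Aspects, Birkh\"auser, Basel, 2005;
arXiv:math/0502312.

\bibitem{hel}
{\sc S.~Helgason}, {\em Groups and Geometric Analysis}, Academic Press, Orlando,
1984.

\bibitem{jc}
{\sc A.~T. James and A.~G. Constantine}, {\em Generalized Jacobi polynomials as
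spherical functions of the Grassmann manifold}, Proc. London Math. Soc. (3), 29
(1974), 174--192.

\bibitem{jor}
{\sc C.~Jordan}, {\em Essai sur la g\'eom\'etrie \`a $n$ dimensions}, Bull. Soc.
Math. France, 3 (1875), 103--174.

\bibitem{koo}
{\sc T.~H. Koornwinder}, {\em A note on the absolute bound for systems of lines},
Indag. Math., 38 (1976), 152--153.

\bibitem{ko}
{\sc H.~Kurihara and T.~Okuda}, {\em Great antipodal sets of complex Grassmannian
manifolds as designs with the smallest cardinalities}, arXiv:1303.5936.

\bibitem{roy}
{\sc A.~Roy}, {\em Bounds for codes and designs in complex subspaces},
arXiv:0806.2317 (2008); J. Algebraic Combin., 31 (2010), 1--32.

\bibitem{str}
{\sc R.~S. Strichartz}, {\em The explicit Fourier decomposition of
$L^2(SO(n)/SO(n-m))$}, Canad. J. Math., 27 (1975), 294--310.

\end{thebibliography}

\end{document}
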